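\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[top=37mm,bottom=37mm,left=27mm,right=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Minimal homogeneous submanifolds]{Minimal homogeneous submanifolds of symmetric spaces of noncompact type}
\author{Claude}
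\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal homogeneous submanifolds of all symmetric spaces of noncompact type. Up to congruence, they are the orbits of the subgroups of the solvable Iwasawa group that satisfy one explicit moment map condition, and all of them are stable. In rank one we obtain a complete list, whose members are area-minimizing. We also decide which groups of isometries have a minimal orbit, and prove that this orbit is unique up to congruence.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold of a Riemannian manifold is called \emph{homogeneous} if it is an orbit of a connected Lie group of ambient isometries, and \emph{minimal} if its mean curvature vector vanishes. The Clifford torus in $\mathsf{S}^3$ and the Veronese surface in $\mathsf{S}^4$ have both properties. In the compact setting such examples abound: Hsiang~\cite{Hsiang} realized every compact homogeneous space as a minimal orbit in some round sphere (see also~\cite{HsiangLawson}).

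Nonpositive curvature is more restrictive. By results of Di Scala~\cite{DiScala} and of Di Scala and Olmos~\cite{DiScalaOlmos}, a minimal homogeneous submanifold of a Euclidean or real hyperbolic space is totally geodesic. Other symmetric spaces of noncompact type contain many further examples, such as the singular orbits found by Berndt and Br\"uck~\cite{BerndtBruck}, the Einstein solvmanifolds of Tamaru~\cite{Tamaru}, and the submanifolds with constant principal curvatures of Berndt and Sanmart\'in-L\'opez~\cite{BerndtSanmartin}.

Our main concern is the problem of finding all of them. Alekseevsky and Di Scala~\cite{ADS} obtained general results relating minimal and totally geodesic orbits, and treated orbits of subgroups of the solvable Iwasawa group of the complex hyperbolic space $\mathbb{C}\mathsf{H}^n$. The classification in $\mathbb{C}\mathsf{H}^n$ was recently achieved by Cidre-D\'iaz and Dom\'inguez-V\'azquez~\cite{CidreDominguez}, who describe the general problem as out of reach. To our knowledge, it had not been solved in any other family of spaces of nonconstant curvature. In arbitrary rank, Sanmart\'in-L\'opez and Solonenko~\cite{SanmartinSolonenko} proved that two particular kinds of minimal homogeneous submanifolds, the totally geodesic ones and the singular orbits of cohomogeneity one actions, are orbits of groups of the form $(S\cap A)\ltimes(S\cap N)$.

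In this paper we treat every symmetric space of noncompact type, reducible or not, with any symmetric metric. The following notation is explained in more detail in Section~\ref{sec:prelims}.

Write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ is the isotropy group at $o\in M$. Let $\g{g}=\g{k}\oplus\g{p}$ be the Cartan decomposition, $\theta$ the Cartan involution, and $\g{g}=\g{k}\oplus\g{a}\oplus\g{n}$ an Iwasawa decomposition. The metric determines an invariant form $\mathcal{B}$ and an inner product $\langle X,Y\rangle=-\mathcal{B}(X,\theta Y)$ on $\g{g}$. The \emph{moment vector} of a subspace $\g{v}\subseteq\g{g}$ with orthonormal basis $\{E_i\}$ is
\[
\mu(\g{v})=\sum_i[\theta E_i,E_i]\in\g{p}.
\]
We call a subalgebra $\g{s}$ of $\g{a}\oplus\g{n}$ \emph{balanced} if
\[
\g{s}=\g{b}\oplus\g{v},\qquad\text{with}\quad\g{b}\subseteq\g{a},\quad\g{v}\subseteq\g{n},\quad\mu(\g{v})\in\g{b}.
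\]
The \emph{orbit of a subalgebra} of $\g{g}$ means the orbit through $o$ of the corresponding connected subgroup. Subgroups are not assumed to be closed.

Our main result reads as follows.

\begin{thmx}\label{th:main}
A homogeneous submanifold of a symmetric space of noncompact type is minimal if and only if it is congruent to the orbit of a balanced subalgebra. The orbits of two balanced subalgebras are congruent if and only if the subalgebras are conjugate by an isometry that fixes $o$.
\end{thmx}

In rank one, where $\g{n}=\g{g}_\alpha\oplus\g{g}_{2\alpha}$, this becomes an explicit list.

\begin{thmx}\label{th:rankone}
Let $M$ be a symmetric space of noncompact type and rank one. Up to congruence, its minimal homogeneous submanifolds of positive dimension are the orbits of the subalgebras
\[
\g{a}\oplus\g{w}\oplus\g{z},\qquad\text{where}\quad\g{w}\subseteq\g{g}_\alpha,\quad\g{z}\subseteq\g{g}_{2\alpha},\quad[\g{w},\g{w}]\subseteq\g{z}.
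\]
Moreover:
\begin{enumerate}[\rm (i)]
\item Two pairs $(\g{w},\g{z})$ give congruent orbits if and only if they are conjugate by an isometry that fixes the geodesic $\Exp(\g{a})\cdot o$ pointwise.
\item The orbit is totally geodesic if and only if $[\theta\g{w},\g{z}]\subseteq\g{w}$.
\item The orbit is austere and calibrated. In particular, it is area-minimizing.
\end{enumerate}
\end{thmx}

For $\mathbb{C}\mathsf{H}^n$, either $\g{z}=\g{g}_{2\alpha}$, or $\g{z}=0$ and $\g{w}$ is totally real, and we recover the list in~\cite{CidreDominguez}. The classification is new for the quaternionic hyperbolic spaces and the Cayley hyperbolic plane.

We can also tell from the Lie algebra of a group whether it has a minimal orbit. Each subalgebra $\g{h}\subseteq\g{g}$ has a largest ideal $\g{u}$ consisting of nilpotent elements of $\g{g}$, its \emph{unipotent radical}. A \emph{Levi complement} is a subalgebra $\g{r}$ that acts completely reducibly on $\g{g}$ and satisfies $\g{h}=\g{r}\oplus\g{u}$. Given such an $\g{r}$, consider the elements of $\g{g}$ that centralize $\g{r}$ and are $\mathcal{B}$-orthogonal to the hyperbolic part of every central element of $\g{r}$. They form the Lie algebra of a connected subgroup $C_{\g{r}}$ of $G$.

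\begin{thmx}\label{th:existence}
Let $H$ be a connected Lie subgroup of $G$, let $\g{u}$ be the unipotent radical of its Lie algebra $\g{h}$, and let $w$ span the line $\bigwedge^k\g{u}\subseteq\bigwedge^k\g{g}$, where $k=\dim\g{u}$.
\begin{enumerate}[\rm (i)]
\item The group $H$ has a minimal orbit if and only if $\g{h}$ has a Levi complement $\g{r}$ and $C_{\g{r}}\cdot w$ is closed in $\bigwedge^k\g{g}$. The last condition does not depend on the choice of $\g{r}$.
\item The normalizer of $H$ in $G$ permutes the minimal orbits of $H$ transitively. If $M$ has rank one and $H$ has no fixed points, then $H$ has at most one minimal orbit.
\end{enumerate}
\end{thmx}

We single out two consequences.

\begin{corollary}\label{cor:stable}
Every minimal homogeneous submanifold of $M$ is closed, embedded, diffeomorphic to a Euclidean space, and stable. If it is an orbit of a unimodular connected subgroup of $G$, then it is totally geodesic.
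\end{corollary}

\begin{corollary}\label{cor:harmonic}
All the orbits of a connected Lie subgroup of $G$ are minimal if and only if, up to an isometry of $M$, they are the orbits of the group with Lie algebra $\g{b}\oplus\g{n}_\Phi$, where $\Phi$ is a set of simple roots and $\mu(\g{n}_\Phi)\in\g{b}\subseteq\g{a}_\Phi$.
\end{corollary}

Corollary~\ref{cor:harmonic} classifies harmonic homogeneous foliations with no assumption on codimension or polarity. The case of codimension one goes back to~\cite{BerndtTamaru}, polar nonhyperpolar foliations of codimension two were treated in~\cite{DiazLorenzo}, and the examples with $\g{b}=\g{a}_\Phi$ are those of~\cite{Tamaru}.

\begin{remark}
In higher rank, Theorem~\ref{th:main} is an algebraic parametrization of the congruence classes rather than a finite list of families. Example~\ref{ex:matrices} shows that any further enumeration would have to include the closed orbits of $\mathsf{SL}(p,\R)\times\mathsf{SL}(q,\R)$ on Pl\"ucker vectors of spaces of matrices. We do not know whether all the higher rank examples are area-minimizing.
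\end{remark}

Our reduction to $\g{a}\oplus\g{n}$ resembles a device that D\'iaz-Ramos and Lorenzo-Naveiro~\cite[Section~4]{DiazLorenzo} used to classify polar homogeneous foliations of codimension two. To remove the compact components of the acting algebra, they first add these components to it, and then pass to a subalgebra of $\g{a}\oplus\g{n}$ with the same orbit. The crux is that the enlarged space must be closed under brackets, which they deduce from polarity. We show that the minimality of a single orbit has the same effect, in any codimension, because of the identity~\eqref{eq:key} below. The convexity behind that identity is due to Kempf and Ness~\cite{KempfNess,Ness}. Our use of it is modelled on the theory of Einstein solvmanifolds of Heber~\cite{Heber}, Lauret~\cite{Lauret}, and B\"ohm and Lafuente~\cite{BohmLafuenteEinstein}. Theorems~\ref{th:main} and~\ref{th:existence} may be seen as extrinsic counterparts of their structure and uniqueness theorems.

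The paper is arranged as follows. Section~\ref{sec:prelims} collects the facts we need on moment vectors and orbits. In Section~\ref{sec:examples} we study the extrinsic geometry of the examples and deduce Theorem~\ref{th:rankone} from Theorem~\ref{th:main}. Theorem~\ref{th:main} and Corollary~\ref{cor:stable} are proved in Section~\ref{sec:proofA}, and Theorem~\ref{th:existence} and Corollary~\ref{cor:harmonic} in Section~\ref{sec:proofC}.

\section{Preliminaries}\label{sec:prelims}

Our references for symmetric spaces and semisimple Lie algebras are~\cite{Helgason} and~\cite{Knapp}.

\subsection{Symmetric spaces and root spaces}\hfill

We identify $T_oM$ with $\g{p}$. The metric on $\g{p}$ extends uniquely to an invariant symmetric bilinear form $\mathcal{B}$ on $\g{g}$, which is a positive multiple of the Killing form on each simple ideal. With respect to $\langle X,Y\rangle=-\mathcal{B}(X,\theta Y)$ we have $\ad(X)^*=-\ad(\theta X)$. Orthogonal complements, denoted by $\ominus$, refer to this inner product. The subscripts $\g{k}$ and $\g{p}$ denote projections of vectors or subspaces. Thus,
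\begin{equation}\label{eq:products}
2\langle X_{\g{p}},Y_{\g{p}}\rangle=\langle X,Y\rangle+\mathcal{B}(X,Y),\qquad
2\langle X_{\g{k}},Y_{\g{k}}\rangle=\langle X,Y\rangle-\mathcal{B}(X,Y).
\end{equation}
The Cartan involution at $q=g\cdot o$ is $\theta_q=\Ad(g)\theta\Ad(g)^{-1}$, and every Cartan involution of $\g{g}$ has this form.

A $\theta$-stable subalgebra $\g{l}$ is reductive, $\theta$ restricts to a Cartan involution of $[\g{l},\g{l}]$, and the orbit of $\g{l}$ is totally geodesic. Given $\beta\in\g{l}\cap\g{p}$, let $\g{l}^0$ be the kernel of $\ad(\beta)$ in $\g{l}$, and $\g{l}^+$ the sum of its eigenspaces with positive eigenvalue. Since $\theta$ exchanges opposite eigenspaces,
\begin{equation}\label{eq:count}
\dim(\g{l}\cap\g{p})=\dim(\g{l}^0\cap\g{p})+\dim\g{l}^+.
\end{equation}

Let $\Sigma$, $\Sigma^+$ and $\Lambda$ be the sets of roots, positive roots and simple roots with respect to $\g{a}$, so that $\g{n}=\bigoplus_{\lambda\in\Sigma^+}\g{g}_\lambda$. If $H_\lambda\in\g{a}$ is the vector dual to $\lambda$, then $[\theta X,X]=\lvert X\rvert^2H_\lambda$ for $X\in\g{g}_\lambda$. For $\Phi\subseteq\Lambda$ we put $\g{a}_\Phi=\bigcap_{\alpha\in\Phi}\ker\alpha$, and denote by $\g{n}_\Phi$ the sum of the $\g{g}_\lambda$ with $\lambda\in\Sigma^+$ not in the span of $\Phi$.

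The form $\mathcal{B}$ is positive semidefinite on $\g{a}\oplus\g{n}$, and the nilpotent elements of $\g{a}\oplus\g{n}$ are those of $\g{n}$. The group $AN$ acts simply transitively on $M$, and its exponential map is a diffeomorphism. Hence the orbit of a subalgebra of $\g{a}\oplus\g{n}$ is closed, embedded, and diffeomorphic to a Euclidean space.

\subsection{Moment vectors and unipotent subalgebras}\hfill

We write $\pi_{\g{v}}$ for the orthogonal projection of $\g{g}$ onto a subspace $\g{v}$, and $\lVert\cdot\rVert$ for the Hilbert--Schmidt norm. The next lemma spells out, in our setting, standard properties of moment maps (cf.~\cite{Ness}).

\begin{lemma}\label{lem:moment}
Let $\g{v}$ be a subspace of $\g{g}$, and $X\in\g{g}$.
\begin{enumerate}[\rm (i)]
\item We have $\langle\mu(\g{v}),X\rangle=\tr(\pi_{\g{v}}\ad(X))$. In particular, $\mu(\g{v})$ does not depend on the orthonormal basis.
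\item If $X$ normalizes $\g{v}$, then
\[
\langle\mu(\g{v}),[\theta X,X]\rangle=\langle[\mu(\g{v}),X],X\rangle=4\lVert(1-\pi_{\g{v}})\ad(X_{\g{p}})\pi_{\g{v}}\rVert^2.
\]
This number vanishes if and only if $\theta X$ also normalizes $\g{v}$.
\item If $X$ and $\theta X$ normalize $\g{v}$, then $[X,\mu(\g{v})]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all $E$, $Y\in\g{g}$ we have $\langle[\theta E,E],Y\rangle=\langle[Y,E],E\rangle$. This gives (i) and the first equality in (ii).

Put $\pi=\pi_{\g{v}}$ and $D=\ad(X)$, so that $\ad([\theta X,X])=DD^*-D^*D$. If $X$ normalizes $\g{v}$, then $D\pi=\pi D\pi$, and this operator has the same norm as its adjoint $\pi D^*\pi$. By (i),
\[
\langle\mu(\g{v}),[\theta X,X]\rangle=\lVert D^*\pi\rVert^2-\lVert D\pi\rVert^2=\lVert(1-\pi)D^*\pi\rVert^2.
\]
Since $(1-\pi)D\pi=0$ and $D+D^*=2\ad(X_{\g{p}})$, we obtain (ii).

In the situation of (iii), $D^*$ commutes with $\pi$. Therefore $\langle[X,\mu(\g{v})],Y\rangle=\tr(\pi[D^*,\ad(Y)])=0$ for every $Y\in\g{g}$.
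\end{proof}

If $w$ spans $\bigwedge^k\g{v}$, with $k=\dim\g{v}$, then Lemma~\ref{lem:moment}(i) can be written as
\begin{equation}\label{eq:plucker}
\langle\mu(\g{v}),X\rangle=\langle X\cdot w,w\rangle/\lvert w\rvert^2.
\end{equation}

A subalgebra of $\g{g}$ is \emph{unipotent} if all its elements are nilpotent in $\g{g}$. By Engel's theorem, a unipotent ideal of a subalgebra $\g{h}$ annihilates every irreducible subquotient of the $\g{h}$-module $\g{g}$. The common kernel of these subquotients is therefore the largest unipotent ideal, that is, the unipotent radical $\g{u}$ of $\g{h}$. The quotient $\g{h}/\g{u}$ has a faithful completely reducible representation, so it is reductive. In particular it is unimodular, and hence
\begin{equation}\label{eq:modular}
\tr(\ad(Y)\vert_{\g{h}})=\tr(\ad(Y)\vert_{\g{u}})=\langle\mu(\g{u}),Y\rangle\qquad\text{for all }Y\in\g{h}.
\end{equation}

\begin{lemma}\label{lem:unipotent}
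Let $\g{u}$ be a unipotent subalgebra of $\g{g}$.
\begin{enumerate}[\rm (i)]
\item If $X$ normalizes $\g{u}$, then $\mathcal{B}(\g{u},X)=0$. Equivalently, $\theta X$ is orthogonal to $\g{u}$.
\item The vector $\mu(\g{u})$ is orthogonal to $\g{u}_{\g{p}}$.
\item We have $\langle[\mu(\g{u}),E],E\rangle>0$ for every nonzero $E\in\g{u}$. In particular, $\mu(\g{u})\neq0$ unless $\g{u}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\in\g{u}$. Since $\g{u}$ is a unipotent ideal of its normalizer, $\ad(E)\ad(X)$ induces zero on the quotients of a composition series of $\g{g}$ over this normalizer. So it is nilpotent, and its trace on each simple ideal of $\g{g}$ vanishes. This proves (i). Next, $\langle\mu(\g{u}),E_{\g{p}}\rangle=\langle\mu(\g{u}),E\rangle=\tr(\ad(E)\vert_{\g{u}})=0$, which is (ii). The number in (iii) is nonnegative by Lemma~\ref{lem:moment}(ii). If it vanishes, then $\theta E$ normalizes $\g{u}$, so $E$ is orthogonal to $\g{u}$ by (i), and $E=0$.
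\end{proof}

\subsection{Orbits and their mean curvature}\hfill

Let $H$ be a connected Lie subgroup of $G$ with Lie algebra $\g{h}$. The tangent space of $H\cdot o$ at $o$ is $\g{h}_{\g{p}}$, and we denote the normal component of $v\in\g{p}$ by $v^\perp$. The covariant derivative at $o$ of the Killing field induced by $X\in\g{g}$ is $\ad(X_{\g{k}})\vert_{\g{p}}$. Hence the second fundamental form is
\begin{equation}\label{eq:II}
\II(X_{\g{p}},Y_{\g{p}})=[X_{\g{k}},Y_{\g{p}}]^\perp,\qquad X,Y\in\g{h};
\end{equation}
see also~\cite[Proposition~2.2]{ADS} and~\cite[Section~2.2]{CidreDominguez}. We write $\mathcal{S}_\xi$ for the shape operator of a normal vector $\xi$, and $\mathcal{H}=\tr\II$ for the mean curvature vector at $o$.

\begin{lemma}\label{lem:sameorbit}
Two subalgebras $\g{h}\subseteq\hat{\g{h}}$ with $\g{h}_{\g{p}}=\hat{\g{h}}_{\g{p}}$ have the same orbit.
\end{lemma}

\begin{proof}
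The first orbit is open in the second one, which is connected. It is also complete, being a homogeneous Riemannian manifold. So they coincide.
\end{proof}

\begin{lemma}\label{lem:meancurvature}
Let $\{X_i\}$ be a basis of $\g{h}\ominus(\g{h}\cap\g{k})$ whose $\g{p}$-components are orthonormal, and put $W=\frac12\sum_i[\theta X_i,X_i]\in\g{p}$. Then $\mathcal{H}=W^\perp$, and $\langle W,Y\rangle=\tr(\ad(Y)\vert_{\g{h}})$ for all $Y\in\g{h}$.
\end{lemma}

\begin{proof}
The first claim follows from~\eqref{eq:II}, as $[\theta X,X]=2[X_{\g{k}},X_{\g{p}}]$. If $Y\in\g{h}\cap\g{k}$, both sides of the second claim vanish. The span of the $X_i$ is invariant under $\g{h}\cap\g{k}$. So, if $Y$ belongs to this span, $\ad(Y)$ maps $\g{h}\cap\g{k}$ into it, and
\[
\tr(\ad(Y)\vert_{\g{h}})=\sum_i\langle[Y,X_i]_{\g{p}},(X_i)_{\g{p}}\rangle
=\sum_i\langle[Y_{\g{p}},(X_i)_{\g{k}}],(X_i)_{\g{p}}\rangle=\langle Y,W\rangle.
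\]
Here we used that the elements of $\g{k}$ act by skew-adjoint operators.
\end{proof}

\section{Examples of minimal homogeneous submanifolds}\label{sec:examples}

It is convenient to work with a class of subalgebras that is larger than the balanced one. We call a subalgebra $\g{h}=\g{r}\oplus\g{u}$ \emph{adapted} if $\g{u}$ is a unipotent ideal, $\g{r}$ is a subalgebra, and $\theta\g{r}$ normalizes both $\g{r}$ and $\g{u}$. We then write
\[
\hat{\g{r}}=\g{r}+\theta\g{r}=\g{r}_{\g{k}}\oplus\g{r}_{\g{p}},\qquad\hat{\g{h}}=\hat{\g{r}}+\g{u}.
\]

\begin{proposition}\label{prop:adapted}
Let $\g{h}=\g{r}\oplus\g{u}$ be adapted. Then $\hat{\g{r}}$ is a $\theta$-stable subalgebra that is orthogonal to $\g{u}$ and commutes with $\mu(\g{u})$, and $\hat{\g{h}}$ is a subalgebra with the same orbit as $\g{h}$. This orbit has $\mathcal{H}=\mu(\g{u})^\perp$, and it is minimal if and only if $\mu(\g{u})\in\g{r}_{\g{p}}$.

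In particular, the orbit of a subalgebra $\g{b}\oplus\g{v}$, with $\g{b}\subseteq\g{a}$ and $\g{v}\subseteq\g{n}$, is minimal if and only if the subalgebra is balanced.
\end{proposition}

\begin{proof}
By definition, $\hat{\g{r}}$ is a $\theta$-stable subalgebra that normalizes $\g{u}$. The first assertions now follow from Lemmas~\ref{lem:unipotent}(i), \ref{lem:moment}(iii) and~\ref{lem:sameorbit}.

Let $\{E_i\}$ be an orthonormal basis of $\g{u}$. The vectors $\sqrt2E_i$, together with an orthonormal basis of $\g{r}_{\g{p}}$, form a basis of $\hat{\g{h}}\ominus\g{r}_{\g{k}}$. Their $\g{p}$-components are orthonormal by~\eqref{eq:products}, because $\mathcal{B}(\g{u},\hat{\g{h}})=0$. Thus $\hat{\g{h}}\cap\g{k}=\g{r}_{\g{k}}$, and Lemma~\ref{lem:meancurvature} applies to $\hat{\g{h}}$ with $W=\mu(\g{u})$. The tangent space is the orthogonal sum $\g{r}_{\g{p}}\oplus\g{u}_{\g{p}}$, so the criterion follows from Lemma~\ref{lem:unipotent}(ii).
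\end{proof}

\begin{example}\label{ex:roots}
If a subalgebra $\g{v}\subseteq\g{n}$ is normalized by $\g{a}$, then $\mu(\g{v})=\sum_{\lambda}\dim(\g{v}\cap\g{g}_\lambda)H_\lambda$. Every subspace $\g{b}\subseteq\g{a}$ that contains this vector yields a balanced subalgebra $\g{b}\oplus\g{v}$.
\end{example}

\begin{example}\label{ex:matrices}
Let $\g{g}=\g{sl}(p+q,\R)$ and $\g{b}=\R\diag(qI_p,-pI_q)$. Let $\g{v}$ be a subspace of the upper right $p\times q$ block, with an orthonormal basis given by matrices $A_1,\dots,A_k$. Then $\mu(\g{v})$ is a multiple of $\diag(\sum_iA_iA_i^t,-\sum_iA_i^tA_i)$. Hence $\g{b}\oplus\g{v}$ is balanced exactly when both sums are scalar matrices. By Theorem~\ref{th:existence}, for an arbitrary $\g{v}$ the corresponding group has a minimal orbit if and only if the orbit of $A_1\wedge\dots\wedge A_k$ under $\mathsf{SL}(p,\R)\times\mathsf{SL}(q,\R)$ is closed.
\end{example}

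\begin{remark}
For a given $M$, only finitely many vectors $\mu=\mu(\g{v})$ arise from balanced subalgebras, by the following argument from~\cite{Ness}. Decompose a unit generator $w$ of $\bigwedge^k\g{v}$ into weight vectors $w_\chi\neq0$ for $\g{a}$. By~\eqref{eq:plucker}, $\mu=\sum_\chi\lvert w_\chi\rvert^2H_\chi$. Since $\mu$ normalizes $\g{v}$, we have $\mu\cdot w=\lvert\mu\rvert^2w$, that is, $\langle H_\chi,\mu\rangle=\lvert\mu\rvert^2$ for each $\chi$ that occurs. So $\mu$ is the point closest to the origin in the convex hull of these $H_\chi$.
\end{remark}

We turn to the second variation of volume.

\begin{proposition}\label{prop:stable}
Let $P$ be the orbit of a balanced subalgebra $\g{s}=\g{b}\oplus\g{v}$. The second variation $Q(\xi)$ of volume along a compactly supported normal vector field $\xi$ satisfies
\[
Q(\xi)\geq\int_P\lvert\nabla^\perp\xi\rvert^2\geq\frac{\lvert\mu(\g{v})\rvert^2}{4}\int_P\lvert\xi\rvert^2.
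\]
\end{proposition}

\begin{proof}
Let $\{X_i\}$ consist of an orthonormal basis of $\g{b}$ and $\sqrt2$ times an orthonormal basis of $\g{v}$. By~\eqref{eq:products}, the vectors $e_i=(X_i)_{\g{p}}$ form an orthonormal basis of $T_oP$, and the nonzero vectors among the $(X_i)_{\g{k}}$ are orthonormal too. For $v\in T_oP$ and a normal vector $\xi$ at $o$, formula~\eqref{eq:II} gives
\[
\langle\mathcal{S}_\xi v,e_i\rangle=\langle[(X_i)_{\g{k}},v],\xi\rangle=-\langle(X_i)_{\g{k}},[v,\xi]\rangle.
\]
Bessel's inequality yields $\lvert\mathcal{S}_\xi v\rvert^2\leq\lvert[v,\xi]\rvert^2=-\langle R(\xi,v)v,\xi\rangle$. By homogeneity, the same bound holds at every point of $P$. The first inequality follows from
\[
Q(\xi)=\int_P\Bigl(\lvert\nabla^\perp\xi\rvert^2-\sum_i\langle R(\xi,e_i)e_i,\xi\rangle-\lVert\mathcal{S}_\xi\rVert^2\Bigr).
\]

Now identify $P$ with the connected group with Lie algebra $\g{s}$. The left-invariant vector field $V$ defined by $\mu=\mu(\g{v})\in\g{b}$ has length $\lvert\mu\rvert$ and divergence $-\tr(\ad(\mu)\vert_{\g{s}})=-\lvert\mu\rvert^2$. Hence
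\[
\lvert\mu\rvert^2\int_P\lvert\xi\rvert^2=\int_PV(\lvert\xi\rvert^2)\leq2\lvert\mu\rvert\Bigl(\int_P\lvert\xi\rvert^2\Bigr)^{1/2}\Bigl(\int_P\lvert\nabla^\perp\xi\rvert^2\Bigr)^{1/2},
\]
which gives the second inequality.
\end{proof}

In the rest of this section $M$ has rank one and $a=\lvert\alpha\rvert$, so that the sectional curvature is at most $-a^2$. The following lemma is a variant of a well-known argument for minimal surfaces with small principal curvatures (cf.~\cite{Uhlenbeck}).

\begin{lemma}\label{lem:calibration}
Let $P\subseteq M$ be a closed, connected, oriented minimal submanifold with $\lvert\II(v,v)\rvert\leq a\lvert v\rvert^2$ for all tangent vectors $v$. Then $P$ is calibrated.
\end{lemma}

\begin{proof}
For $p\in M$, the function $f=\cosh(a\operatorname{dist}(p,\cdot))$ satisfies $\operatorname{Hess}f(v,v)\geq a^2f\lvert v\rvert^2$ and $\lvert\nabla f\rvert<af$. Therefore $f\vert_P$ is proper and has positive definite Hessian. It has a unique critical point $\rho(p)$, and $\rho\colon M\to P$ is a smooth retraction by the implicit function theorem. It suffices to show that $\rho$ has Jacobian at most $1$ on every $d$-plane, where $d=\dim P$. The pullback by $\rho$ of the volume form of $P$ is then a calibration.

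At points of $P$, the differential $\rho_*$ is an orthogonal projection. Let $p\notin P$. We may assume that $\rho(p)=o$ and $p=\exp_o(t\xi)$, with $\xi$ a unit normal vector and $t>0$. Given $v\in T_pM$, put $u=\rho_*v$. Varying $p$ in the direction of $v$ produces a Jacobi field $J$ along $s\mapsto\exp_o(s\xi)$ with $J(0)=u$ and $J(t)=v$, such that the component of $J'(0)$ tangent to $P$ is $-\mathcal{S}_\xi u$.

Identify the tangent spaces along this geodesic by parallel transport. Let $L\geq a$ be the positive square root of $\ad(\xi)^2$ on $\g{p}\ominus\R\xi$, and let a bar denote projection onto this space. Then $\bar v=\cosh(tL)u+L^{-1}\sinh(tL)\overline{J'(0)}$. Writing $\tau$ for the projection onto $T_oP$, we get
\[
\tau L\sinh(tL)^{-1}\bar v=\bigl(\tau L\coth(tL)-\mathcal{S}_\xi\bigr)u.
\]
The operator on the left has norm at most $a/\sinh(at)$. The symmetric operator of $T_oP$ on the right is bounded below by $a\coth(at)-\mathcal{S}_\xi$, which is positive definite. Let $\kappa_1,\dots,\kappa_d\in[-a,a]$ be the eigenvalues of $\mathcal{S}_\xi$. The Jacobian of $\rho$ on any $d$-plane at $p$ is then at most
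\[
\prod_{i=1}^d\Bigl(\cosh(at)-\frac{\kappa_i}{a}\sinh(at)\Bigr)^{-1}\leq\prod_{i=1}^de^{\kappa_it}=1.
\]
Here we used that $\cosh s-x\sinh s\geq e^{-xs}$ for $\lvert x\rvert\leq1$, by convexity of the exponential, and that $\sum_i\kappa_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rankone}, assuming Theorem~\ref{th:main}]
Let $\g{b}\oplus\g{v}\neq0$ be balanced. Lemma~\ref{lem:unipotent}(iii) forces $\g{b}\neq0$, that is, $\g{b}=\g{a}$. Then $\g{v}$ is $\g{a}$-invariant, so $\g{v}=\g{w}\oplus\g{z}$ as in the statement. Conversely, all these subalgebras are balanced by Example~\ref{ex:roots}, with $\mu(\g{v})=(\dim\g{w}+2\dim\g{z})H_\alpha$.

An isometry that fixes $o$ and maps $\g{a}\oplus\g{v}$ to $\g{a}\oplus\g{v}'$ maps the derived algebra $\g{v}$ to $\g{v}'$, and hence $\mu(\g{v})$ to $\mu(\g{v}')$. If $\g{v}\neq0$, it must therefore fix $H_\alpha$. This proves (i), the case $\g{v}=0$ being trivial.

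Let $X=B+V+Z$, with $B\in\g{a}$, $V\in\g{w}$ and $Z\in\g{z}$. Then
\[
[\theta X,X]=-(1-\theta)[B,V+Z]+(\lvert V\rvert^2+2\lvert Z\rvert^2)H_\alpha+(1-\theta)[\theta V,Z].
\]
The first two terms are tangent to the orbit, so~\eqref{eq:II} gives $\II(X_{\g{p}},X_{\g{p}})=([\theta V,Z]_{\g{p}})^\perp$. Since $[\theta V,Z]\in\g{g}_\alpha$, this proves (ii). The linear isometry of the tangent space induced by $B+V+Z\mapsto B+V-Z$ changes the sign of $\II$. Thus each $\mathcal{S}_\xi$ is conjugate to $-\mathcal{S}_\xi$, which means that the orbit is austere.

Finally, $[V,Z]=0$ implies $\lvert[\theta V,Z]\rvert^2=\langle[[\theta V,V],Z],Z\rangle=2a^2\lvert V\rvert^2\lvert Z\rvert^2$. Consequently,
\[
\lvert\II(X_{\g{p}},X_{\g{p}})\rvert\leq a\lvert V\rvert\lvert Z\rvert\leq\tfrac{a}{2}(\lvert V\rvert^2+\lvert Z\rvert^2)\leq a\lvert X_{\g{p}}\rvert^2,
\]
and Lemma~\ref{lem:calibration} completes the proof of (iii).
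\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proofA}

By Proposition~\ref{prop:adapted}, balanced subalgebras have minimal orbits. For the converse, we may move the submanifold so that it contains $o$. The essential step is the following.

\begin{proposition}\label{prop:key}
Let $\g{h}$ be a subalgebra of $\g{g}$ whose orbit is minimal. Let $\g{u}$ be its unipotent radical, and $\g{r}=\g{h}\ominus\g{u}$. Then $\g{h}=\g{r}\oplus\g{u}$ is adapted, and $\mu(\g{u})\in\g{r}_{\g{p}}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:unipotent}(i) we have $\mathcal{B}(\g{u},\g{h})=0$. Hence $\g{h}\cap\g{k}\subseteq\g{r}$, and $2\langle E_{\g{p}},Y_{\g{p}}\rangle=\langle E,Y\rangle$ for $E\in\g{u}$ and $Y\in\g{h}$, by~\eqref{eq:products}. Take an orthonormal basis $\{E_i\}$ of $\g{u}$, and a basis $\{Y_j\}$ of $\g{r}\ominus(\g{h}\cap\g{k})$ whose $\g{p}$-components are orthonormal. Lemma~\ref{lem:meancurvature} applies to $\{\sqrt2E_i\}\cup\{Y_j\}$, with
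\[
W=\mu(\g{u})+W',\qquad W'=\frac12\sum_j[\theta Y_j,Y_j]\in\g{p}.
\]
By that lemma and~\eqref{eq:modular}, $\langle W,Y\rangle=\langle\mu(\g{u}),Y\rangle$ for every $Y\in\g{h}$. So $W'$ is normal to the orbit, and $\mathcal{H}=\mu(\g{u})^\perp+W'$. Each $Y_j$ normalizes $\g{u}$. Taking the inner product with $\mu(\g{u})$ and using Lemma~\ref{lem:moment}(ii), we obtain
\begin{equation}\label{eq:key}
\langle\mathcal{H},\mu(\g{u})\rangle=\lvert\mu(\g{u})^\perp\rvert^2+2\sum_j\lVert(1-\pi_{\g{u}})\ad((Y_j)_{\g{p}})\pi_{\g{u}}\rVert^2.
\end{equation}

Since $\mathcal{H}=0$, every term on the right vanishes. The first one gives $\mu(\g{u})^\perp=0$, and therefore $W'=0$. The others say that $\g{r}_{\g{p}}$ normalizes $\g{u}$. Thus, for $Y\in\g{r}$, the vector $\theta Y=Y-2Y_{\g{p}}$ normalizes $\g{u}$. Taking adjoints, $\ad(Y)$ preserves $\g{g}\ominus\g{u}$, and hence also $\g{h}\ominus\g{u}=\g{r}$. We have shown that $\g{r}$ is a subalgebra and that $\theta\g{r}$ normalizes $\g{u}$.

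Now each $Y_j$ normalizes $\g{r}$, and a second application of Lemma~\ref{lem:moment}(ii) gives
\[
0=\langle W',\mu(\g{r})\rangle=2\sum_j\lVert(1-\pi_{\g{r}})\ad((Y_j)_{\g{p}})\pi_{\g{r}}\rVert^2.
\]
So $\g{r}_{\g{p}}$, and with it $\theta\g{r}$, normalizes $\g{r}$. Hence $\g{h}$ is adapted, and $\mu(\g{u})\in\g{r}_{\g{p}}$ by Proposition~\ref{prop:adapted}.
\end{proof}

We can now enlarge $\g{h}$ to $\hat{\g{h}}$ without changing the orbit, and then discard the compact part.

\begin{proposition}\label{prop:iwasawa}
In the situation of Proposition~\ref{prop:key}, there is a subalgebra $\g{s}$ with $\g{u}\subseteq\g{s}\subseteq\hat{\g{h}}$ that has the same orbit as $\g{h}$ and is $K$-conjugate to a balanced subalgebra.
\end{proposition}

\begin{proof}
Let $\g{b}$ be a maximal abelian subspace of $\g{r}_{\g{p}}=\hat{\g{r}}\cap\g{p}$. It contains $\mu(\g{u})$, because this vector lies in $\g{r}_{\g{p}}$ and commutes with $\hat{\g{r}}$. Extend $\g{b}$ to a maximal abelian subspace $\g{a}'$ of $\g{p}$. Order the roots of $\g{a}'$ lexicographically, by evaluating them first on $\mu(\g{u})$, then on a basis of $\g{b}$, and then on a basis of $\g{a}'$. Let $\g{n}'$ be the sum of the positive root spaces. The pair $(\g{a}',\g{n}')$ is $K$-conjugate to $(\g{a},\g{n})$, and $\mu$ is $K$-equivariant, so we may assume that the two pairs coincide.

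The operator $\ad(\mu(\g{u}))$ preserves $\g{u}$, and its eigenvalues there are positive by Lemma~\ref{lem:unipotent}(iii). Therefore $\g{u}\subseteq\g{n}$. Let $\g{v}_0\subseteq\hat{\g{r}}$ be the sum of the joint eigenspaces of $\ad(\g{b})$ in $\hat{\g{r}}$ whose weights are lexicographically positive. Then $\g{v}_0$ is a subalgebra of $\g{n}$, and $\g{r}_{\g{p}}=\g{b}\oplus(\g{v}_0)_{\g{p}}$ by the maximality of $\g{b}$.

It follows that $\g{s}=\g{b}\oplus(\g{v}_0\oplus\g{u})$ is a subalgebra of $\hat{\g{h}}$ with $\g{s}_{\g{p}}=\hat{\g{h}}_{\g{p}}$. By Lemma~\ref{lem:sameorbit}, the subalgebras $\g{s}$, $\hat{\g{h}}$ and $\g{h}$ have the same orbit. As this orbit is minimal, $\g{s}$ is balanced by Proposition~\ref{prop:adapted}.
\end{proof}

This proves the first half of Theorem~\ref{th:main}. The congruence problem is settled by the next result.

\begin{proposition}\label{prop:congruence}
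Let $\g{s}$ and $\g{s}'$ be balanced with respect to two Iwasawa decompositions with the same $\g{k}$. If they have the same orbit $P$, then they are $K$-conjugate.
\end{proposition}

\begin{proof}
Let $\g{h}$ be the Lie algebra of the closed subgroup $\{g\in G:g\cdot P=P\}$. Its orbit is $P$, so we can write $\g{h}=\g{r}\oplus\g{u}$ as in Proposition~\ref{prop:key}. Since $\hat{\g{h}}$ also has orbit $P$, we have $\hat{\g{h}}=\g{h}$, and $\g{r}$ is $\theta$-stable.

Write $\g{s}=\g{b}\oplus\g{v}$. The form $\mathcal{B}$ is positive semidefinite on $\g{s}+\g{u}$, because $\mathcal{B}(\g{u},\g{h})=0$. Hence $(\g{s}+\g{u})\cap\g{k}=0$, and $\dim(\g{s}+\g{u})\leq\dim P=\dim\g{s}$. Thus $\g{u}\subseteq\g{s}$, and in fact $\g{u}\subseteq\g{v}$. It follows that $\g{b}\subseteq\g{r}\cap\g{p}$ and that $\g{v}_0=\g{v}\ominus\g{u}$ is contained in $\g{r}$. Moreover, $\dim\g{b}+\dim\g{v}_0=\dim(\g{r}\cap\g{p})$.

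Consider the subspaces $\g{r}^0$ and $\g{r}^+$ determined by $\beta=\mu(\g{v})\in\g{b}$. We have $\g{b}\subseteq\g{r}^0\cap\g{p}$. Also $\g{v}_0\subseteq\g{r}^+$, by Lemma~\ref{lem:unipotent}(iii), as $\ad(\beta)$ preserves $\g{v}_0$. By~\eqref{eq:count}, both inclusions are equalities. So $\g{b}$ is maximal abelian in $\g{r}\cap\g{p}$, the vector $\beta$ is regular for $\g{r}$, and $\g{b}\oplus\g{v}_0$ is the solvable part of an Iwasawa decomposition of $\g{r}$.

The same description applies to $\g{s}'$. Any two such solvable parts are conjugate under the connected group with Lie algebra $\g{r}\cap\g{k}$ (apply~\cite[Chapter~VI, \S5]{Knapp} to $[\g{r},\g{r}]$). This group normalizes $\g{u}$, and the result follows.
\end{proof}

Suppose that an isometry $g$ maps the orbit of a balanced subalgebra $\g{s}$ onto that of a balanced subalgebra $\g{s}'$. By homogeneity we may assume that $g$ fixes $o$. Then $\Ad(g)$ is an orthogonal automorphism of $\g{g}$ that commutes with $\theta$, and Proposition~\ref{prop:congruence} applies to $\Ad(g)\g{s}$ and $\g{s}'$. Hence $\g{s}$ and $\g{s}'$ are conjugate by an isometry fixing $o$. The converse is clear, and the proof of Theorem~\ref{th:main} is complete.

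\begin{proof}[Proof of Corollary~\ref{cor:stable}]
The first assertion follows from Theorem~\ref{th:main} and Proposition~\ref{prop:stable}. Let $\g{h}=\g{r}\oplus\g{u}$ be unimodular with minimal orbit, and choose $Y\in\g{r}$ with $Y_{\g{p}}=\mu(\g{u})$. Then~\eqref{eq:modular} gives $\lvert\mu(\g{u})\rvert^2=0$, so $\g{u}=0$. The orbit is therefore that of the $\theta$-stable subalgebra $\hat{\g{r}}$.
\end{proof}

\section{Proof of Theorem~\ref{th:existence}}\label{sec:proofC}

We begin with two lemmas on complements of the unipotent radical.

\begin{lemma}\label{lem:reductive}
Let $\g{r}\oplus\g{u}$ be adapted, and let $\g{z}$ be the center of $\g{r}$. Then $\g{r}=[\g{r},\g{r}]\oplus\g{z}$, the subalgebra $[\g{r},\g{r}]$ is semisimple and $\theta$-stable, and the center of $\hat{\g{r}}$ is $\g{z}_{\g{k}}\oplus\g{z}_{\g{p}}$. Each $Z\in\g{z}$ is semisimple, with elliptic part $Z_{\g{k}}$ and hyperbolic part $Z_{\g{p}}$. In particular, $\g{r}$ acts completely reducibly on $\g{g}$, and $\g{r}$ and $\hat{\g{r}}$ have the same centralizer in $\g{g}$.
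\end{lemma}

\begin{proof}
The reductive algebra $\hat{\g{r}}$ is the sum of its ideals $\g{r}$ and $\theta\g{r}$. So each simple ideal of $\hat{\g{r}}$ lies in one of them. Cartan involutions preserve simple ideals, and hence it lies in both. Thus $\g{r}$ is the sum of $[\hat{\g{r}},\hat{\g{r}}]$ and a central subspace of $\hat{\g{r}}$, which gives the first assertions. For $Z\in\g{z}$, the operator $\ad(Z)$ commutes with its adjoint $-\ad(\theta Z)$, and the rest follows.
\end{proof}

\begin{lemma}\label{lem:complements}
In the situation of Proposition~\ref{prop:key}, every subalgebra $\g{r}'$ with $\g{h}=\g{r}'\oplus\g{u}$ is conjugate to $\g{r}$ by an element of $U=\Exp(\g{u})$.
\end{lemma}

\begin{proof}
The vector $\mu(\g{u})$ is central in $\hat{\g{r}}$, so $\mu(\g{u})=Z_{\g{p}}$ for some $Z\in\g{z}$. For nonzero $E\in\g{u}$ we have $\langle[Z,E],E\rangle=\langle[\mu(\g{u}),E],E\rangle>0$. Hence $\ad(Z)$ is invertible on $\g{u}$, and the centralizer of $Z$ in $\g{h}$ is $\g{r}$.

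Let $\g{u}^j$ denote the terms of the lower central series of $\g{u}$. Given $E\in\g{u}^j$, there is $F\in\g{u}^j$ with $[Z,F]=E$, and then $e^{\ad(F)}(Z+E)\in Z+\g{u}^{j+1}$. By induction, every element of $Z+\g{u}$ is $U$-conjugate to $Z$. The unique element of $\g{r}'\cap(Z+\g{u})$ is central in $\g{r}'\cong\g{h}/\g{u}$. After conjugating by $U$ it equals $Z$, so that $\g{r}'\subseteq\g{r}$. The dimensions agree, and therefore $\g{r}'=\g{r}$.
\end{proof}

\subsection{Existence of minimal orbits}\hfill

We use two published results. The first is due to Mostow~\cite{Mostow} (see also~\cite[Chapter~6, Theorem~3.6]{OnishchikVinberg}): an algebraic subalgebra of $\g{g}$ that acts completely reducibly on $\g{g}$ is stable under some Cartan involution.

The second is the real Kempf--Ness theorem~\cite{RichardsonSlodowy}, in the form given in~\cite[Theorem~1.1 and Lemma~5.1]{BohmLafuenteGIT}. Let $V$ be a Euclidean space and $C\subseteq\mathsf{GL}(V)$ a closed subgroup of the form $(C\cap\mathsf{O}(V))\exp(\g{q})$, where $\g{q}$ is the space of symmetric operators in its Lie algebra. Then an orbit of $C$ is closed if and only if it contains a vector $w$ with $\langle\xi\cdot w,w\rangle=0$ for all $\xi\in\g{q}$.

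\begin{proposition}\label{prop:GIT}
Let $\g{h}=\g{r}\oplus\g{u}$ be adapted, and let $w$ span $\bigwedge^k\g{u}$, with $k=\dim\g{u}$. Then $C_{\g{r}}\cdot w$ is closed if and only if $H\cdot p$ is minimal for some $p\in C_{\g{r}}\cdot o$.
\end{proposition}

\begin{proof}
Let $\g{l}$ be the centralizer of $\hat{\g{r}}$ in $\g{g}$, and $L$ the corresponding closed connected subgroup. By Lemma~\ref{lem:reductive}, the Lie algebra of $C_{\g{r}}$ is $\g{c}=\g{l}\ominus\g{z}_{\g{p}}$. The subspace $\g{z}_{\g{p}}$ is central in the $\theta$-stable algebra $\g{l}$. Hence the Cartan decomposition of $L$ gives $C_{\g{r}}=(L\cap K)\Exp(\g{c}\cap\g{p})$, with $L\cap K$ compact. So the Kempf--Ness theorem applies to the image of $C_{\g{r}}$ in $\mathsf{GL}(\bigwedge^k\g{g})$.

Let $g\in C_{\g{r}}$. The subalgebra $\Ad(g)\g{h}=\g{r}\oplus\Ad(g)\g{u}$ is adapted, and its orbit is congruent to $H\cdot(g^{-1}\cdot o)$. By Proposition~\ref{prop:adapted}, the vector $\beta=\mu(\Ad(g)\g{u})$ lies in $\g{l}\cap\g{p}=\g{z}_{\g{p}}\oplus(\g{c}\cap\g{p})$, and the orbit is minimal if and only if $\beta\in\g{l}\cap\g{r}_{\g{p}}=\g{z}_{\g{p}}$. This happens exactly when $\beta$ is orthogonal to $\g{c}\cap\g{p}$. By~\eqref{eq:plucker}, this is the Kempf--Ness condition for the vector $g\cdot w$.
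\end{proof}

We can now prove Theorem~\ref{th:existence}(i). If $H$ has a minimal orbit, we choose $o$ on it. By Proposition~\ref{prop:key} and Lemma~\ref{lem:reductive}, $\g{r}=\g{h}\ominus\g{u}$ is a Levi complement, and $C_{\g{r}}\cdot w$ is closed by Proposition~\ref{prop:GIT}. Since $U$ fixes $w$, Lemma~\ref{lem:complements} shows that the same holds for every Levi complement.

Conversely, let $\g{r}$ be a Levi complement such that $C_{\g{r}}\cdot w$ is closed. The algebraic hull $\bar{\g{r}}$ of $\g{r}$ has the same invariant subspaces in $\g{g}$ as $\g{r}$. So it acts completely reducibly, and it normalizes $\g{r}$ and $\g{u}$. By Mostow's theorem we may choose $o$ in such a way that $\theta\bar{\g{r}}=\bar{\g{r}}$. Then $\g{h}$ is adapted, and Proposition~\ref{prop:GIT} provides a minimal orbit.

\subsection{Uniqueness of minimal orbits}\hfill

\begin{proposition}\label{prop:unique}
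Suppose that $H\cdot o$ is minimal, and write $\g{h}=\g{r}\oplus\g{u}$ as in Proposition~\ref{prop:key}. Define
\[
\g{e}=\{\xi\in\g{p}:[\xi,\hat{\g{r}}]=0,\ [\xi,\g{u}]\subseteq\g{u}\}.
\]
Then the minimal orbits of $H$ are the submanifolds $\Exp(\xi)\cdot(H\cdot o)$, with $\xi\in\g{e}$.
\end{proposition}

\begin{proof}
For $\xi\in\g{e}$ the isometry $\Exp(\xi)$ normalizes $H$, so these submanifolds are minimal orbits of $H$.

Let $H\cdot q$ be minimal. Proposition~\ref{prop:key}, applied at the base point $q$, gives a decomposition $\g{h}=\g{r}_q\oplus\g{u}$ that is adapted with respect to $\theta_q$. Replacing $q$ by $h\cdot q$, with $h\in H$, conjugates $\g{r}_q$ and $\theta_q$ by $h$. By Lemma~\ref{lem:complements} we may thus assume that $\g{r}_q=\g{r}$.

By Lemma~\ref{lem:reductive}, both $\theta$ and $\theta_q$ restrict to Cartan involutions of $[\g{r},\g{r}]$. These are conjugate by an inner automorphism of $[\g{r},\g{r}]$. After moving $q$ along its orbit once more, we may assume that they agree on $[\g{r},\g{r}]$. They also agree on $\g{z}$, since each of them sends $Z\in\g{z}$ to its elliptic part minus its hyperbolic part. Write $q=\Exp(\xi)\cdot o$ with $\xi\in\g{p}$, so that $\theta_q=e^{2\ad(\xi)}\theta$. Then $e^{2\ad(\xi)}$ fixes $\theta\g{r}$ pointwise. As $\ad(\xi)$ is self-adjoint and $\theta\xi=-\xi$, we deduce that $[\xi,\hat{\g{r}}]=0$.

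It remains to prove that $\xi$ normalizes $\g{u}$. Put $\g{u}_t=e^{-t\ad(\xi)}\g{u}$. The subalgebra $\g{r}\oplus\g{u}_1=\Ad(\Exp(-\xi))\g{h}$ is adapted, and its orbit is congruent to $H\cdot q$. Hence $\mu(\g{u}_1)$ and $\mu(\g{u})$ both lie in $\g{r}_{\g{p}}$. Each $\eta\in\g{r}_{\g{p}}$ commutes with $\xi$ and normalizes $\g{u}$, so
\[
\langle\mu(\g{u}_1),\eta\rangle=\tr(\ad(\eta)\vert_{\g{u}_1})=\tr(\ad(\eta)\vert_{\g{u}})=\langle\mu(\g{u}),\eta\rangle.
\]
Therefore $\mu(\g{u}_1)=\mu(\g{u})$. Decompose a generator $w$ of $\bigwedge^k\g{u}$ as a sum of eigenvectors $w_c$ of $\xi$ with distinct eigenvalues $c$, and consider
\[
\phi(t)=\log\lvert\Exp(-t\xi)\cdot w\rvert=\frac12\log\sum_ce^{-2ct}\lvert w_c\rvert^2.
\]
By~\eqref{eq:plucker} we have $\phi'(t)=-\langle\mu(\g{u}_t),\xi\rangle$, so $\phi'(0)=\phi'(1)$. But $\phi$ is strictly convex unless $w$ is an eigenvector of $\xi$. Thus $\xi$ preserves the line $\R w$, which means that it normalizes $\g{u}$.
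\end{proof}

This proves the first assertion of Theorem~\ref{th:existence}(ii). Suppose now that $M$ has rank one and that $H\cdot o$ is minimal and not a point. Then $\g{r}_{\g{p}}\neq0$, for otherwise $\mu(\g{u})=0$ and $\g{u}=0$. Commuting vectors of $\g{p}$ are proportional in rank one, so $\g{e}\subseteq\g{r}_{\g{p}}\subseteq\hat{\g{h}}$. Hence $\Exp(\g{e})$ preserves $H\cdot o$, which is the only minimal orbit. The proof of Theorem~\ref{th:existence} is complete.

\subsection{Harmonic homogeneous foliations}\hfill

\begin{proof}[Proof of Corollary~\ref{cor:harmonic}]
If $\mu(\g{n}_\Phi)\in\g{b}\subseteq\g{a}_\Phi$, then $\g{b}\oplus\g{n}_\Phi$ is balanced. It is also an ideal of $\g{a}\oplus\g{n}$, so $AN$ permutes the orbits of the corresponding group transitively. Hence all of them are minimal.

Conversely, assume that all the orbits of $H$ are minimal. By Proposition~\ref{prop:unique}, they are the translates of $H\cdot o$ by $\Exp(\g{e})$. The subalgebra $\g{s}$ of Proposition~\ref{prop:iwasawa} is normalized by $\g{e}$, because $\g{u}\subseteq\g{s}\subseteq\hat{\g{r}}\oplus\g{u}$, and its orbit is $H\cdot o$. So its connected group has the same orbits as $H$. We may therefore assume that $\g{h}=\g{b}\oplus\g{v}$ is balanced.

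Now $\g{r}=\g{b}$, $\g{u}=\g{v}$, and $\g{e}$ is a Lie triple system containing $\g{b}$. By Proposition~\ref{prop:unique}, the subalgebra $[\g{e},\g{e}]+\g{e}+\g{v}$ has orbit $M$. Thus $\g{p}=\g{e}+\g{v}_{\g{p}}$. For the subspaces $\g{g}^0$ and $\g{g}^+$ determined by $\beta=\mu(\g{v})\in\g{b}$, we have $\g{e}\subseteq\g{g}^0\cap\g{p}$ and $\g{v}\subseteq\g{g}^+$. By~\eqref{eq:count}, both inclusions are equalities.

Since $\g{g}^+=\g{v}\subseteq\g{n}$, every positive root is nonnegative on $\beta$. Hence $\g{v}=\g{n}_\Phi$, where $\Phi=\{\alpha\in\Lambda:\alpha(\beta)=0\}$. Finally, $\g{b}$ commutes with $\g{e}$, and $\g{e}$ contains $(\g{g}_\alpha)_{\g{p}}$ for each $\alpha\in\Phi$. We conclude that $\g{b}\subseteq\g{a}_\Phi$.
\end{proof}

\end{document}
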